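\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\db}{\overline\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\eop}{\ \ \ \ \ $\Box$}
\title{Interpolation Kernels on Coverings of\\ Weakly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Brudnyi constructed holomorphic families of operators extending functions from the fibres of a covering of a domain. He assumed that the covering extends over a Stein neighbourhood of the closure and that the logarithm of the weight is uniformly continuous. We construct such families for every covering of every smoothly bounded pseudoconvex domain in a Stein manifold, and for a larger class of weights, whose defining condition is shown to be necessary inside the domain. The operators are given by a kernel with double exponential decay, and this order of decay is optimal.
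\end{abstract}

\section{Introduction.}
{\bf 1.1.} Integral formulas on a domain can be transferred to its infinite coverings once one has bounded operators which extend functions from a fibre and depend holomorphically on that fibre. This approach is due to Brudnyi [Br1]. Here we study for which domains and weights such operators exist, and how well they can be localized.

Let $r:N'\to N$ be an unbranched covering of a complex manifold of dimension $n$. For $U\subset N$ we write $U'=r^{-1}(U)$. Given $\psi:N'\to(0,\infty)$, put $\psi_p=\psi^{1/p}$ for $0<p<\infty$, and $\psi_\infty=\psi$. For a domain $M\subset N$ and $z\in M$, let $l_{p,\psi,z}(M')$ and $\cH_{p,\psi}(M')$ be the spaces of functions $h$ on $r^{-1}(z)$ and of holomorphic functions $f$ on $M'$ with finite (quasi)norms
$$
|h|_{p,\psi,z}=\|h\psi_p\|_{l_p(r^{-1}(z))},\qquad
|f|_{p,\psi}=\sup_{z\in M}\bigl|f|_{r^{-1}(z)}\bigr|_{p,\psi,z}.
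$$
(For $p=\infty$ the spaces of [Br1] correspond to $\psi\equiv1$.) An {\em extension operator} is a bounded linear map $L_z:l_{p,\psi,z}(M')\to\cH_{p,\psi}(M')$ such that $L_zh=h$ on $r^{-1}(z)$. The main result of [Br1] is the following.

\medskip
\noindent{\bf Theorem A} ([Br1, Theorem 1.3]). {\em Suppose that
\begin{equation}\label{old}
M\subset\subset\widetilde M\subset N,\qquad \widetilde M\ \text{is a Stein domain},\qquad \pi_1(M)=\pi_1(N),
\end{equation}
and that $\log\psi$ is uniformly continuous in a path metric lifted from $N$. Then for each $p\in[1,\infty]$ there is a uniformly bounded holomorphic family of extension operators $\{L_z\}_{z\in M}$.}

\medskip
We will work with the following class of weights.
\begin{D}
A weight $\psi$ is admissible if each point of $N$ has a neighbourhood $U$ such that $\log\psi|_{U'}$ is the sum of a pluriharmonic function and a bounded function.
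\end{D}
\begin{E}
{\rm If $\log\psi$ is uniformly continuous, then $\psi$ is admissible, with locally constant pluriharmonic parts. Now let $N'=\{x+iy:|y|<1\}$, $N=N'/\mathbb Z$ and $\psi=\exp(\alpha|x|^s)$, where $\alpha\neq0$, $s>0$. Then $\log\psi$ is uniformly continuous only for $s\le1$, whereas $\psi$ is admissible exactly for $s\le2$. (For $s\le2$ approximate $|x|^s$ by an affine function on each sheet. For $s>2$ use the mean value property.)}
\end{E}

If $M\subset\subset N$ has smooth boundary, $d$ denotes the path metric on $\overline{M'}$ defined by a Riemannian metric lifted from $\overline M$; points of different components are at infinite distance. Throughout, smooth means $C^\infty$. The notion of a holomorphic family is recalled in section 2.1. Our main result is

\begin{Th}\label{main}
Let $N$ be any open subset of a Stein manifold and $M\subset\subset N$ a pseudoconvex domain with smooth boundary. Let $\psi$ be admissible, $0<p\le\infty$ and $k\ge1$. Then there is a function $K\in C^k(\overline{M'}\times\overline{M'})$, holomorphic on $M'\times M'$, with the following properties.
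\begin{itemize}
\item[{\rm (1)}] $K(x,x)=1$, and $K(x,y)=0$ if $r(x)=r(y)$, $x\ne y$.
\item[{\rm (2)}] For some $C$, and some $c>0$ depending only on $M$ and its metric,
$$
|K(x,y)|\le C\,\frac{\psi_p(y)}{\psi_p(x)}\,\exp\bigl(-e^{c\,d(x,y)}\bigr).
$$
\item[{\rm (3)}] The formula
$$
(L_zh)(x)=\sum_{y\in r^{-1}(z)}K(x,y)h(y)
$$
defines a holomorphic family of extension operators $l_{p,\psi,z}(M')\to\cH_{p,\psi}(M')$, and $\sup_{z\in M}\|L_z\|<\infty$.
\item[{\rm (4)}] The kernel obtained for $\psi\equiv1$ satisfies {\rm (3)} simultaneously for all $p\in(0,\infty]$ and all weights with uniformly continuous logarithm. It is invariant under the diagonal action of deck transformations, and its constant $C$ does not depend on the covering.
\end{itemize}
\end{Th}
\begin{R}
{\rm (a) The set $N$ need not be Stein. Taking for $N$ the union of $\overline M$ and a thin collar, we see that the theorem applies to {\em every} covering of $M$. In the Appendix we construct a smoothly bounded pseudoconvex $M\subset\Co^2$ whose universal covering extends to no Stein neighbourhood of $\overline M$.

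(b) Theorem A follows from Theorem \ref{main}. Indeed, under (\ref{old}) choose a smoothly bounded strictly pseudoconvex domain $M_1$ with $M\subset\subset M_1\subset\subset\widetilde M$, and restrict the kernel of $M_1$. By (4), one family then serves all $p$ and $\psi$ of Theorem A.

(c) Some hypothesis on the boundary is needed. For the two-sheeted covering of the punctured disk, the Schwarz lemma shows that no uniformly bounded family exists with $\psi\equiv1$.}
\end{R}

\noindent{\bf 1.2.} The next result shows that the class of weights and the order of decay in Theorem \ref{main} are the right ones. By ${\bf 1}_y$ we denote the indicator function of a point $y$.
\begin{Th}\label{sharp}
{\rm (1)} Let $M$ be any complex manifold and $\psi$ any positive function on a covering $M'$. Suppose that for some $p$ there is a uniformly bounded family of extension operators $\{L_z\}_{z\in M}$ such that $(L_{r(y)}{\bf 1}_y)(x)$ is holomorphic in $y$ for each $x$. Then $\psi$ is admissible on $M'$.

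{\rm (2)} Let $M,\psi,p$ be as in Theorem \ref{main}, let $M'$ be connected with infinitely many sheets, and let $o\in M'$. There is $c_1$ such that every holomorphic $f$ on $M'$ with $|f|\psi_p\le C\exp(-e^{c\,d(o,\cdot)})$ for some $c>c_1$ is zero.
\end{Th}
In particular, {\em if $N$ is Stein, then uniformly bounded holomorphic families of extension operators exist over all $M\subset\subset N$ if and only if $\psi$ is admissible.} We do not determine the best value of $c$.

\medskip
\noindent{\bf 1.3.} The kernel yields integral formulas in the manner of [Br1], now for functions of double exponential growth. For $\xi,\eta\in\Co^n$ put $\langle\eta,\xi\rangle=\sum\eta_j\xi_j$, $\omega(\xi)=\bigwedge_jd\xi_j$ and $\omega'(\eta)=\sum_j(-1)^{j-1}\eta_j\bigwedge_{i\ne j}d\eta_i$. Orientations are as in [HL].
\begin{Cor}\label{leray}
In Theorem \ref{main} let $N\subset\Co^n$, and let $M'$ be connected. Suppose that $f\in C(\overline{M'})$ is holomorphic on $M'$ and $|f|\psi_p\le C\exp(e^{c'd(o,\cdot)})$ for some $o\in M'$ and $0<c'<c$. Let $x\in M'$, $z=r(x)$, and let $\eta:\partial M\to\Co^n$ be a $C^1$ map with $\langle\eta(\xi),\xi-z\rangle\neq0$ on $\partial M$. Then
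$$
f(x)=\frac{(n-1)!}{(2\pi i)^n}\int_{\xi\in\partial M}\Bigl(\sum_{y\in r^{-1}(\xi)}K(x,y)f(y)\Bigr)\frac{\omega'(\eta)\wedge\omega(\xi)}{\langle\eta,\xi-z\rangle^n}\,.
$$
\end{Cor}

In [Br3, Theorem 1.3] Brudnyi proved a version of Theorem A for strongly pseudoconvex manifolds, which may contain compact subvarieties. Our method extends that result as well. Recall that a manifold $S$ is {\em 1-convex} if it is a proper modification of a Stein space at finitely many points. Its {\em exceptional set} is the union of its compact subvarieties of positive dimension.
\begin{Th}\label{convex}
Let $N$ be an open subset of a 1-convex manifold with exceptional set $E$. Let $M\subset\subset N$ be a pseudoconvex domain with smooth boundary disjoint from $E$, let $\psi$ be admissible and $1\le p\le\infty$. Then for every Stein open set $\Omega\subset M\setminus E$ there is a holomorphic family of extension operators $L_z:l_{p,\psi,z}(M')\to\cH_{p,\psi}(M')$, $z\in\Omega$.
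\end{Th}
The theorem of [Br3] is the case where $M$ is strongly pseudoconvex and $\log\psi$ is uniformly continuous. (A strongly pseudoconvex $C^2$ boundary is made smooth by enlarging $M$.)

\medskip
\noindent{\bf 1.4.} Let us mention other related work. Gromov, Henkin and Shubin [GHS] studied holomorphic $L^2$ functions on regular coverings, including weakly pseudoconvex ones, by means of the von Neumann dimension. Under (\ref{old}), Brudnyi [Br2] found a holomorphic function at bounded distance from $d(o,\cdot)$. This gives individual functions of double exponential decay, and that scale of growth already appears in [Br2]. Brudnyi and Kinzebulatov obtained Leray formulas for algebras of fibrewise bounded functions on coverings of Stein manifolds [BK1], and boundary regularity for $\db$ under condition $Z(q)$ on coverings induced from Stein manifolds [BK2]. Weights with bounded Laplacian are familiar from interpolation in one variable, see [BO].

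The proof of Theorem A uses Banach vector bundles on a Stein neighbourhood, which we do not have. We use instead Kohn's weighted estimates [K] and the elliptic regularization of Kohn and Nirenberg [KN], with Kohn's large parameter replaced by an exponentially growing function on the covering. The resulting solution operators are glued into a homotopy formula for $\db$ with double exponential decay, and $K$ is then obtained on $M'\times M'$. The last step borrows the Koszul complex method of H\"ormander [H2], the weight factors of Berndtsson and Andersson [BA], [A], and the use of homotopy formulas on products as in [ChS]. For $\db$-estimates on coverings with a smoothed distance as a weight, see also [La].

\section{Auxiliary Results.}
{\bf 2.1.} A function or form on a covering is called {\em $C^\infty$-bounded} if it and each of its derivatives are bounded with respect to the lifted metric.
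\begin{Lm}\label{weight}
Let $\psi$ be admissible and $M\subset\subset N$. Over a neighbourhood of $\overline M$ there is a smooth real function $\varphi$ such that $\varphi+\log\psi_p$ is bounded and, over a neighbourhood of each point of $\overline M$, $\varphi$ is the sum of a pluriharmonic and a $C^\infty$-bounded function. In particular, $\partial\db\varphi$ is $C^\infty$-bounded over a neighbourhood of $\overline M$.
\end{Lm}
{\bf Proof.} Cover $\overline M$ by finitely many $U_i$ with pluriharmonic $h_i$ on $U_i'$ such that $h_i+\log\psi_p$ is bounded. Choose $\theta_i\in C_0^\infty(U_i)$ with $\sum\theta_i=1$ near $\overline M$, and put $\varphi=\sum(\theta_i\circ r)h_i$. The functions $h_i-h_j$ are bounded and pluriharmonic, hence $C^\infty$-bounded over compact subsets of $U_i\cap U_j$. It remains to write $\varphi=h_j+\sum_i(\theta_i\circ r)(h_i-h_j)$.\eop

\medskip
For $\psi\equiv1$ we take $\varphi=0$. Over a small coordinate ball $U\subset M$ write $U'=U\times I$. By the lemma there is a holomorphic $H$ on $U'$ such that
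\begin{equation}\label{H}
\varphi-{\rm Re}\,H\ \text{ is $C^\infty$-bounded},\qquad C^{-1}\le|e^H|\psi_p\le C .
\end{equation}
Multiplication by $e^{H(z,\cdot)}$ is an isomorphism $l_p(I)\to l_{p,\psi,z}(M')$. For two choices of $H$ these maps differ by a holomorphic multiplier which is bounded together with its inverse. Hence they are local trivializations of a holomorphic bundle $E_{p,\psi}$ with fibres $l_{p,\psi,z}(M')$. A family $\{L_z\}$ is {\em holomorphic} if in these trivializations it is locally a power series in $z$ converging in the operator (quasi)norm. For uniformly continuous $\log\psi$ one can trivialize with locally constant $H$, which gives the notion used in [Br1].

\medskip
\noindent{\bf 2.2.} In the rest of this section $M$ is a relatively compact pseudoconvex domain with smooth boundary in a manifold with K\"ahler form $\beta$, and $r:X\to\overline M$ is a connected covering. Objects on $\overline M$ are lifted to $X$ without change of notation. No constant depends on the covering.

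Cover $\overline M$ by finitely many smooth coordinate balls and half-balls, each relatively compact in a larger one, and fix a subordinate partition of unity. The sheets over these sets will be called {\em cells}. We obtain a partition of unity $\{\chi_a\}$ on $X$ indexed by the cells; let $x_a$ be the centre of the cell $a$. The cells have bounded diameters and each meets a bounded number of others. Thus balls in $X$ grow at most exponentially, and there is $A=A(M)$ such that
\begin{equation}\label{growth}
\sum_ae^{-Ad(x,x_a)}+\sum_{y\in r^{-1}(z)}e^{-Ad(x,y)}+\int_Xe^{-Ad(x,\cdot)}dV\le C
\end{equation}
for all $x\in X$, $z\in\overline M$.
\begin{Lm}\label{schur}
Let $A_p=A/\min(1,p)$. A matrix with $|m(x,y)|\le e^{-A_pd(x,y)}$ defines an operator $l_p(r^{-1}(z))\to l_p(r^{-1}(z'))$ which is bounded uniformly in $z,z'\in\overline M$.
\end{Lm}
{\bf Proof.} For $p\ge1$ use (\ref{growth}) and Schur's test. For $p<1$ use (\ref{growth}) and $|\sum t_i|^p\le\sum|t_i|^p$.\eop

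\medskip
For $1\le R\le\infty$ put $\tau_{a,R}=\sum_{a'}\min(d(x_a,x_{a'}),R)\,\chi_{a'}\ge0$. Since $\sum\chi_{a'}=1$, we have, uniformly in $a$ and $R$,
\begin{equation}\label{tau}
|\tau_{a,R}-\min(d(x_a,\cdot),R)|\le C,\qquad|\nabla^j\tau_{a,R}|\le C_j\quad(j\ge1).
\end{equation}
We also set $\mu_c(t)=\exp(-e^{ct})$. For $t,t',B\ge0$,
\begin{equation}\label{mu}
\mu_c(t)\mu_c(t')\le\mu_{c/2}(t+t'),\qquad e^{Bt}\mu_c(t-B)\le C(B,c)\,\mu_{c/2}(t).
\end{equation}

\noindent{\bf 2.3.} Let $F$ be a Hermitian holomorphic line bundle on $X$, smooth up to the boundary, with real curvature form $\Theta_F$. (The metric $|\cdot|^2e^{-\phi}$ has curvature $i\partial\db\phi$.) Let $\Lambda=\bigoplus_q\Lambda^{0,q}$. Near $\partial M$, let $\Lambda_0\subset\Lambda$ be the kernel of contraction with $\db$ of a defining function. Fix on $\overline M$ a metric connection of $\Lambda$ which preserves degrees and, near $\partial M$, preserves $\Lambda_0$. Together with the Chern connection of $F$ and the Levi-Civita connection, it defines covariant derivatives $\nabla^jf$ of $F$-valued forms. We write $|f|_k=\sum_{j\le k}|\nabla^jf|$, a function on $X$. By $\|\cdot\|$ we denote the $L^2$ norm, and by $W^k$ the Sobolev space with norm $\|f\|_k=\|\,|f|_k\|$.

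The following is a form of Kohn's theorem [K] with a variable parameter. It is essential that the constants do not depend on $\sup\lambda$.
\begin{Proposition}\label{kohn}
Let $k\ge0$ and $s=k+n+1$, and let a sequence $(B_j)$ be given. There are $t_0\ge1$ and $C$, depending only on $(M,\beta)$, $k$ and $(B_j)$, with the following property. Suppose that $\lambda\ge t_0$ is a bounded smooth function on $X$ and
\begin{equation}\label{curv}
\Theta_F\ge\lambda\beta,\qquad|\Theta_F|_j+|\lambda|_j\le B_j\lambda\quad(j\ge0).
\end{equation}
Then for every $\db$-closed $F$-valued $(0,q)$-form $f\in W^{2s}$, $q\ge1$, the equation $\db u=f$ is solvable in $L^2$. Its solution of minimal norm is of class $C^k$ on $X$, and
$$
|u|_k\le C\lambda^s\|f\|_{2s}.
$$
\end{Proposition}
{\bf Proof.} Unless stated otherwise, constants depend only on $(M,\beta)$, $k$, $(B_j)$, and not on $t_0$.

{\em Step 1: the basic inequality.} Let $\vartheta$ be the formal adjoint of $\db$ and $D=\db+\vartheta$. Let $V\subset W^1$ be the space of $(0,q)$-forms with boundary values in $\Lambda_0\otimes F$. We use two standard facts, see [H1], [FK]. First, the smooth compactly supported forms in $V$ are dense in $V$, and also in ${\rm Dom}\,\db\cap{\rm Dom}\,\db^*$ for the graph norm. (Cut-offs with bounded gradients reduce this to the usual local statement.) Second, since the boundary is pseudoconvex, the Morrey--Kohn--H\"ormander identity gives for such forms
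$$
\|Dv\|^2=\|\db v\|^2+\|\vartheta v\|^2\ge\int_X(\lambda-C)|v|^2dV,
$$
where $C$ accounts for the Ricci curvature. So for large $t_0$
\begin{equation}\label{basic}
t_0\|v\|^2\le2\|Dv\|^2,\qquad v\in V.
\end{equation}

{\em Step 2: commutators.} Choose real vector fields $\xi_1,\dots,\xi_l$ generating the $C^\infty(\overline M)$-module of fields tangent to $\partial M$, and a field $\xi_0$ transversal to $\partial M$. Put
$$
Z_i=\lambda^{-1}\nabla_{\xi_i}+\tfrac12{\rm div}(\lambda^{-1}\xi_i),\qquad0\le i\le l.
$$
For $i\ge1$ these operators are skew-symmetric, with no boundary terms, and they preserve the degree and the boundary condition. By $Z^\alpha$ we denote a word of length $|\alpha|$ in $Z_1,\dots,Z_l$. A {\em coefficient} is an endomorphism of $\Lambda$ on $X$ whose derivatives of each order $\ge0$ are bounded by constants of the above kind. By (\ref{curv}), $\lambda^{-1}$, $\xi_i\log\lambda$ and $\lambda^{-1}\Theta_F(\xi_i,\xi_j)$ are coefficients. Let $\cP_j$ be the class of operators $\sum_{|\alpha|\le j}G_\alpha Z^\alpha$ with coefficients $G_\alpha$, and $\cP_{-1}=0$. Then $\cP_i\cP_j\subset\cP_{i+j}$.

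We can write $D=\sum_{i=0}^lG_i\nabla_{\xi_i}+G$ with $G_i,G$ lifted from $\overline M$. Since $D$ is elliptic, $G_0$ is invertible near the boundary. Away from the boundary $\xi_0$ is a combination of $\xi_1,\dots,\xi_l$. Hence
\begin{equation}\label{normal}
Z_0\in\cP_0D+\cP_1.
\end{equation}
Further, $[\nabla_{\xi_j},\nabla_{\xi_i}]-\nabla_{[\xi_j,\xi_i]}$ is a curvature term, equal to $\lambda$ times a coefficient. Therefore $[\nabla_{\xi_j},Z_i]$, $[Z_j,Z_i]$ and $[D,Z_i]$ lie in $\cP_0Z_0+\cP_1$. For $i,j\ge1$ the field $[\xi_j,\xi_i]$ is tangent to the boundary, so $[Z_j,Z_i]\in\cP_1$. By (\ref{normal}) and induction on the length,
\begin{equation}\label{comm}
[D,Z^\alpha]\in\cP_{|\alpha|-1}D+\cP_{|\alpha|},\qquad[Z_i,Z^\alpha]\in\cP_{|\alpha|}\quad(i\ge1).
\end{equation}

{\em Step 3: regularization.} For $0<\epsilon\le1$ put $D_\epsilon v=(Dv,\epsilon Z_1v,\dots,\epsilon Z_lv)$. By (\ref{basic}) and (\ref{normal}), $\|D_\epsilon v\|$ is equivalent to $\|v\|_1$ on $V$, with constants depending also on $\epsilon$ and $\sup\lambda$. So there is a unique $v=v_\epsilon\in V$ with
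\begin{equation}\label{var}
(D_\epsilon v,D_\epsilon w)=(f,w),\qquad w\in V.
\end{equation}
This problem is coercive, and the usual local regularity estimates up to the boundary apply to it, see [KN], [FK, Ch.~II]. They are uniform over the cells, because in a radially parallel unitary frame of $F$ the connection form and its derivatives are bounded in terms of the curvature. Summing over the cells gives $v\in W^{2s+2}$.

We now estimate $v$ independently of $\epsilon$ and $\sup\lambda$. Put
$$
U_j=\sum_{|\alpha|\le j}\|Z^\alpha v\|,\qquad Q_j=\sum_{|\alpha|\le j}\|Z^\alpha D_\epsilon v\|,\qquad Q_{-1}=0.
$$
Let $|\alpha|\le j\le s$ and $Y=(Z^\alpha)^*Z^\alpha$, which up to sign is a word of length at most $2j$. Then $Yv\in V$, and (\ref{var}) gives
$$
\|Z^\alpha D_\epsilon v\|^2=(D_\epsilon v,YD_\epsilon v)=(Z^\alpha f,Z^\alpha v)-(D_\epsilon v,[D_\epsilon,Y]v).
$$
By (\ref{comm}) the components of $[D_\epsilon,Y]$ lie in $\cP_{2j-1}D+\cP_{2j}$. Moving at most $j$ factors $Z_i$ to the left in the last term, we obtain
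$$
Q_j^2\le C\|f\|_sU_j+CQ_j(Q_{j-1}+U_j).
$$
Thus $Q_j\le C(\|f\|_s+U_j+Q_{j-1})$, and so $Q_s\le C(\|f\|_s+U_s)$. Next apply (\ref{basic}) to the forms $Z^\alpha v$ and use (\ref{comm}):
$$
\sqrt{t_0}\,U_s\le C(Q_s+U_s)\le C(\|f\|_s+U_s).
$$
We fix $t_0$ so large that the last term is absorbed. Then
\begin{equation}\label{tang}
U_s+Q_s\le C\|f\|_s.
\end{equation}

{\em Step 4: the limit.} Along a sequence $\epsilon\to0$, the forms $\vartheta v_\epsilon$ and $\db v_\epsilon$ converge weakly in $L^2$ to some $u$ and $u'$. By (\ref{var}) and (\ref{tang}),
$$
(u,\db^*w)+(u',\db w)=(f,w)
$$
for $w\in V$, and by density for $w\in{\rm Dom}\,\db\cap{\rm Dom}\,\db^*$. Given $w\in{\rm Dom}\,\db^*$, let $w_1$ be its projection to ${\rm Ker}\,\db$. Then $w-w_1\in{\rm Ker}\,\db^*$, so
$$
(f,w)=(f,w_1)=(u,\db^*w_1)=(u,\db^*w).
$$
Hence $\db u=f$. Being a weak limit of the forms $\db^*v_\epsilon$, $u$ is orthogonal to ${\rm Ker}\,\db$ and satisfies $\vartheta u=0$. So $u$ is the minimal solution, and $Du=f$. By (\ref{tang}), $\|Z^\alpha u\|\le C\|f\|_s$ for $|\alpha|\le s$.

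The same bound holds for all words of length at most $s$ in $Z_0,\dots,Z_l$. This follows by induction on the length and, for a fixed length, on the number of letters $Z_0$. Indeed, one letter $Z_0$ can be moved to the right end at the cost of shorter words with coefficients, and $Z_0u\in\cP_0f+\cP_1u$ by (\ref{normal}). Consequently $\|\lambda^{-s}|u|_s\|\le C\|f\|_s$.

Finally, on each cell $\lambda$ is comparable to a constant, and $\sup|u|_k$ is bounded by a constant times the $L^2$ norm of $|u|_s$. The latter constant is independent of $F$: one iterates the first order scalar Sobolev inequalities for the functions $|\nabla^ju|$, using $|\nabla|\nabla^ju||\le|\nabla^{j+1}u|$.\eop

\section{Proof of Theorem \ref{main}.}
Embed the Stein manifold containing $N$ as a closed submanifold $S\subset\Co^m$. Let $\rho(z)=|z|^2-{\rm const}$, with $\rho\le-1$ on $\overline M$, and let $\beta=i\partial\db\rho$. We may use this metric, since another choice changes $d$ by a bounded factor. Our constants will depend on $\psi$ only through the bounds in Lemma \ref{weight}. So we can treat the components of $M'$ separately, and we assume that $X=\overline{M'}$ is connected.

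\medskip
\noindent{\bf 3.1.} In this part $F$ is a line bundle on $X$ with $C^\infty$-bounded curvature, and forms take values in $F$.
\begin{Lm}\label{local}
For each $k\ge1$ there is $k'\ge k$, and for each $c>0$ there is $c'=c'(c,M)>0$, such that the following holds. For every cell $a$ there is a linear operator $S_a$, defined on the $\db$-closed $C^{k'}$ forms $f$ of positive degree with
$$
[f]:=\sup_X\,|f|_{k'}/\mu_c(d(x_a,\cdot))<\infty,
$$
such that $\db S_af=f$ and $|S_af|_k\le C[f]\,\mu_{c'}(d(x_a,\cdot))$. Here $C$ is independent of $a$.
\end{Lm}
{\bf Proof.} We apply Proposition \ref{kohn} with $k+1$ in place of $k$, so $s=k+n+2$, and put $k'=2s$. For $R\in\mathbb N$ let
$$
\lambda=te^{b\tau_{a,R}},\qquad t\ge1,\quad0<b\le\min(1,c/2),
$$
and give $F$ the new norm $|\cdot|'=e^{-\lambda\rho}|\cdot|$. By (\ref{tau}) its curvature is
$$
\Theta_F+2i\partial\db(\lambda\rho)=\Theta_F+2\lambda(\beta+O(b)),
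$$
where the constant in $O(b)$ depends only on $M$. The second condition in (\ref{curv}) holds with $B_j$ independent of $t,b,a,R$. Fix $b=b(c,M)$ so that the term $O(b)$ is at least $-\beta/4$. Then fix $t\ge t_0$ so that $\Theta_F\ge-t\beta/2$. Now the first condition in (\ref{curv}) holds too.

The two Chern connections differ by $2\partial(\lambda\rho)$, all of whose derivatives are $O(\lambda)$. Since $\lambda\le Ce^{bd(x_a,\cdot)}$ and $b\le c/2$,
$$
|f|'_{2s}\le C\lambda^{2s}e^{C\lambda}|f|_{2s}\le C[f]\,e^{-Ad(x_a,\cdot)}.
$$
So the new $W^{2s}$ norm of $f$ is at most $C[f]$, uniformly in $a$ and $R$. The minimal solution $u_R$ depends linearly on $f$. As $\rho\le-1$, it satisfies
$$
|u_R|_{k+1}\le C\lambda^{k+1}e^{-\lambda}|u_R|'_{k+1}\le C[f]\lambda^{s+k+1}e^{-\lambda}\le C[f]\,e^{-\lambda/2}.
$$
On the set $d(x_a,\cdot)\le R$ this is at most $C[f]\mu_{b/2}(d(x_a,\cdot))$. By the Arzel\`a--Ascoli theorem, $\{u_R\}$ is relatively compact in $C^k_{\rm loc}(X)$. Define $S_af$ as the limit of $u_R$ along a fixed free ultrafilter on $\mathbb N$. This limit is linear in $f$ and has the required properties with $c'=b/2$.\eop

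\medskip
Let $C^l_b$ be the Banach space of $C^l$ forms with bounded $|f|_l$. We say that a linear operator $T:C^l_b\to C^k_b$, $l\ge k$, has {\em type} $(l,k,c)$ if
\begin{equation}\label{type}
|Tf|_k(x)\le C\sup_{x'\in X}\mu_c(d(x,x'))\,|f|_l(x'),\qquad x\in X.
\end{equation}
\begin{Proposition}\label{homot}
There is $c=c(M)>0$ such that for each $k\ge1$ there are $l$ and an operator $T$ of type $(l,k,c)$, which lowers degrees by one, is zero in degree $0$, and satisfies
\begin{equation}\label{hom}
f=\db Tf+T\db f\qquad\text{for all }f\in C_b^{l+1}\text{ of positive degree.}
\end{equation}
\end{Proposition}
{\bf Proof.} We use descending induction on the degree, for all $k$ at once. In degrees above $n$ put $T=0$ and $c=1$. Let $1\le q\le n$, and let $k'$ correspond to $k$ by Lemma \ref{local}. By the induction hypothesis, in degrees above $q$ there is $T$ of some type $(l,k',c)$ satisfying (\ref{hom}). For $f\in C_b^{l+2}$ of degree $q$ put
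$$
f_a=\chi_af-T\db(\chi_af).
$$
Applying (\ref{hom}) to $\db(\chi_af)$ we see that $\db f_a=0$. By (\ref{type}) and (\ref{mu}),
$$
|f_a|_{k'}\le C\mu_{c/2}(d(x_a,\cdot))\sup_{{\rm supp}\,\chi_a}|f|_{l+1}.
$$
Take the operators $S_a$ corresponding to $c/2$, and define $Tf=\sum_aS_af_a$. By (\ref{mu}) and (\ref{growth}),
\begin{align*}
\sum_a|S_af_a|_k(x)&\le C\sum_a\mu_{c'}(d(x,x_a))\sup_{{\rm supp}\,\chi_a}|f|_{l+1}\\
&\le C\sup_{x'}\mu_{c'/2}(d(x,x'))\,|f|_{l+1}(x'),
\end{align*}
and the series converges in $C^k_{\rm loc}$. Thus $T$ has type $(l+2,k,\min(c,c'/2))$ in degrees $\ge q$. The tails of $\sum_a\db(\chi_af)$ are bounded in $C_b^l$ and their supports tend to infinity. By (\ref{type}), $T$ may therefore be applied to this series termwise, and $\db Tf=\sum_af_a=f-T\db f$.\eop

\medskip
\noindent{\bf 3.2.} From now on $F$ is the trivial bundle with norm $e^{-\varphi}|\cdot|$, where $\varphi$ is given by Lemma \ref{weight}. Proposition \ref{homot} applies to $F$ and to its dual $F^*$. On $X\times X$, with variables $(x,y)$, consider $F\boxtimes F^*$, that is, the trivial bundle with norm $e^{\varphi(y)-\varphi(x)}|\cdot|$. Let $\cK^k$ be the space of $C^k$ forms $g$ of type $(0,*)$ with values in this bundle such that $|g|_k(x,y)\le C\mu_c(d(x,y))$ for some $C,c>0$.
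\begin{Lm}\label{product}
For each $k\ge1$ there is $k''$ such that every $\db$-closed $g\in\cK^{k''}$ of positive degree equals $\db\eta$ for some $\eta\in\cK^k$.
\end{Lm}
{\bf Proof.} Let $T$ of type $(l,j,c)$ be given by Proposition \ref{homot} for $F$, and let $g\in\cK^{l+j+2}$. In local coordinates in $y$ write $g=\sum_Jg_J(x,y)\wedge d\overline y_J$, where the $g_J$ contain only differentials $d\overline x$. Put
$$
T_xg=\sum_JT(g_J(\cdot,y))\wedge d\overline y_J.
$$
By linearity this does not depend on the coordinates. By Taylor's formula, $y\mapsto g_J(\cdot,y)$ is a $C^j$ map into $C_b^{l+1}$. So $T_xg$ is of class $C^j$, and $T_x$ commutes with covariant derivatives in $y$, whose connection forms depend only on $y$. Decreasing $c$ if necessary, we get from (\ref{type}) and (\ref{mu})
$$
|T_xg|_j(x,y)\le C\sup_{x'}\mu_c(d(x,x'))\mu_c(d(x',y))\le C\mu_{c/2}(d(x,y)).
$$
Thus $T_xg\in\cK^j$. Since $T_x$ anticommutes with $\db_y$,
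\begin{equation}\label{prod}
g-\db T_xg-T_x\db g=g-\db_xT_xg-T_x\db_xg.
\end{equation}
By (\ref{hom}), the components of $g$ of positive degree in $x$ contribute nothing to the right-hand side. In particular, that side has degree $0$ in $x$. Interchanging the factors and using $F^*$, we define $T_y$ with the analogous properties.

Choose $T_y:\cK^{k_1}\to\cK^k$ and then $T_x:\cK^{k''}\to\cK^{k_1+1}$. Let $g\in\cK^{k''}$ be closed and of positive degree. By (\ref{prod}) the closed form $g'=g-\db T_xg\in\cK^{k_1}$ has degree $0$ in $x$, hence positive degree in $y$. The analog of (\ref{prod}) for $T_y$ gives $g'=\db T_yg'$. So we can take $\eta=T_xg+T_yg'$.\eop

\medskip
\noindent{\bf 3.3.} We now construct $K$. Put $\zeta(x,y)=r(x)-r(y)\in\Co^m$. Fix a small $\epsilon>0$ such that distinct points of a fibre are at distance greater than $3\epsilon$. If $|\zeta(x,y)|$ is small enough, then some point of the fibre of $x$ lies within $\epsilon/2$ of $y$, so either $d(x,y)<\epsilon/2$ or $d(x,y)>2\epsilon$. Take a smooth function $\kappa_0$ on $\mathbb R$, equal to $1$ near $0$ and with sufficiently small support. Set $\kappa=\kappa_0(|\zeta|^2)$ where $d(x,y)<\epsilon$, and $\kappa=0$ elsewhere. Then $\kappa$ is $C^\infty$-bounded, it has property (1) of the theorem, and $|\zeta|$ is bounded away from zero on the support of $\db\kappa$.

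By the Docquier--Grauert theorem there is a holomorphic retraction $\pi$ of a neighbourhood of $S$ in $\Co^m$ onto $S$. For $d(x,y)<\epsilon$ let $\Phi=\varphi\circ r^{-1}\circ\pi$, with the local branch of $r^{-1}$ that takes $r(y)$ to $y$. For small $\epsilon$ this function is defined near the segment from $r(y)$ to $r(x)$. Put
$$
b_j(x,y)=2\int_0^1\frac{\partial\Phi}{\partial z_j}(r(y)+t\zeta)\,dt,\qquad P=\sum_{j=1}^mb_j\zeta_j.
$$
Then ${\rm Re}\,P=\varphi(x)-\varphi(y)$. The forms $\db b_j$ involve only $\partial\db\Phi$. Hence they are $C^\infty$-bounded, and so is $\db P=\sum\zeta_j\db b_j$. The section $e^P$ of $F\boxtimes F^*$ has norm $1$, so that
$$
\nabla e^P=(\db P-\overline{\db P})\,e^P.
$$
Thus all covariant derivatives of $e^P$ are bounded, although the $b_j$ may be unbounded.

Adjoin to the $(0,*)$-forms symbols ${\bf e}_1,\dots,{\bf e}_m$ which anticommute with each other and with all $1$-forms. Extend $\db$ as an antiderivation with $\db{\bf e}_j=0$. Let $\iota$ be the antiderivation which vanishes on forms and satisfies $\iota{\bf e}_j=\zeta_j$. As $\zeta$ is holomorphic, $\iota\db=-\db\iota$, and $\delta=\iota-\db$ satisfies $\delta^2=0$. Put $b=\sum b_j{\bf e}_j$, and where $\zeta\ne0$ put
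$$
\sigma=|\zeta|^{-2}\sum_j\overline\zeta_j{\bf e}_j,\qquad u=\sigma\wedge\sum_{j\ge0}(\db\sigma)^j.
$$
Since $\delta\sigma=1-\db\sigma$, we have $u=\sigma\wedge(\delta\sigma)^{-1}$ and $\delta u=1$. Hence $\delta(\kappa-\db\kappa\wedge u)=0$. The even element $\delta b=P-\db b$ is also $\delta$-closed. Therefore
$$
g=(\kappa-\db\kappa\wedge u)\wedge e^{\delta b}=(\kappa-\db\kappa\wedge u)\wedge e^P\sum_{j\ge0}\frac{(-\db b)^j}{j!},
$$
extended by zero, satisfies $\delta g=0$ on $X\times X$. All sums here are finite. The coefficients of $g$ have bounded covariant derivatives and vanish for $d(x,y)\ge\epsilon$, so they belong to every $\cK^j$. We have $g=g_0+\dots+g_{2n}$, where $g_j$ has degree $j$ both as a form and in the symbols ${\bf e}_i$. Here $g_0=\kappa e^P$, and $\delta g=0$ means that $\db g_j=\iota g_{j+1}$.

Put $\eta_{2n}=0$. For $j=2n,\dots,1$ we find $\eta_{j-1}$, of degree $j-1$ as a form and of degree $j$ in the ${\bf e}_i$, by applying Lemma \ref{product} to each coefficient of the equation
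$$
\db\eta_{j-1}=\iota\eta_j-g_j.
$$
For $j=2n$ the right-hand side is closed because it has top degree. For $j<2n$ it is closed because
\begin{equation}\label{closed}
\db(\iota\eta_j-g_j)=-\iota(\iota\eta_{j+1}-g_{j+1})-\iota g_{j+1}=0.
\end{equation}
There are $2n$ steps, so if we start with sufficiently many derivatives, then the coefficients of $\eta_0$ lie in $\cK^k$. Define
$$
K=g_0-\iota\eta_0\in\cK^k.
$$
By (\ref{closed}) with $j=0$, $K$ is holomorphic. Where $\zeta=0$ we have $K=\kappa$, which is (1). Since $e^{-\varphi}$ is comparable to $\psi_p$, the inclusion $K\in\cK^k$ gives (2). The exponent $c$ depends only on $M$: we can start with $c=1$ for $g$, and at each step the new exponent depends only on the previous one and on $M$.

\medskip
\noindent{\bf 3.4.} Let us prove (3). By (2) and (\ref{growth}) the series for $L_zh$ converges locally uniformly, so $L_zh$ is holomorphic. By (1) it extends $h$. Lemma \ref{schur}, applied to the matrix $K(x,y)\psi_p(x)/\psi_p(y)$, gives $\sup_z\|L_z\|<\infty$.

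Let $U\subset\subset M$ be a small coordinate neighbourhood, identified with the unit polydisk. Write $U'=U\times I$ and take $H$ as in (\ref{H}). The functions
$$
z\mapsto\psi_p(x)K(x,(z,i))e^{H(z,i)},\qquad x\in M',\ i\in I,
$$
are holomorphic on $U$ and bounded by $Ce^{-A_pd(x,(0,i))}$. By Cauchy's inequalities their Taylor coefficients obey the same bound. By Lemma \ref{schur}, $L_z\circ e^{H(z,\cdot)}$ is then a power series in $z$ whose coefficients are uniformly bounded operators $l_p(I)\to\cH_{p,\psi}(M')$. So the family is holomorphic.

Finally, let $K$ be the kernel for $\psi\equiv1$, where $\varphi=0$. Every choice in its construction was made on $\overline M$ or is canonically determined by such choices, and all constants depend only on $M$ and $k$. This gives the invariance of $K$ and the independence of $C$ from the covering. If now $\log\psi$ is uniformly continuous, then $|\log\psi(x)-\log\psi(y)|\le C(1+d(x,y))$. By (\ref{mu}), the same $K$ satisfies (2) for this $\psi$ and any $p$, with $c/2$ in place of $c$. Since (3) was derived from (1) and (2) alone, (4) follows.\eop

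\section{Proofs.}
{\bf Proof of Theorem \ref{sharp}.} (1) Put $K(x,y)=(L_{r(y)}{\bf 1}_y)(x)$ and $C=\sup\|L_z\|$. Then
\begin{equation}\label{nec}
|K(x,y)|\,\psi_p(x)\le C\psi_p(y).
\end{equation}
For fixed $y$ the function $x\mapsto K(x,y)K(y,x)$ is holomorphic, is bounded by $C^2$, and equals $1$ at $y$. Fix $z\in M$. By the Schwarz lemma there is a coordinate ball $U\ni z$ such that, for every $y\in r^{-1}(z)$, this function has modulus at least $1/2$ on the sheet $U_y$ over $U$ through $y$. Applying (\ref{nec}) to both $K(x,y)$ and $K(y,x)$, we get
$$
\frac1{2C}\le|K(x,y)|\frac{\psi_p(x)}{\psi_p(y)}\le C,\qquad x\in U_y.
$$
So on $U_y$ the function $\log\psi_p$ differs from the pluriharmonic function $\log\psi_p(y)-\log|K(\cdot,y)|$ by at most $\log2C$. Hence $\psi$ is admissible.

(2) Removing a collar, we obtain a compact $M_0\subset M$ and a Lipschitz retraction $\overline{M'}\to M_0'$. Fix $o'\in M_0'$. We may assume that $|f|\psi_p\le1$. Let $m(x)$ be the supremum of $|f|\psi_p$ over the ball of radius $\epsilon$ about $x$. For small $\epsilon$ there are $\theta\in(0,1)$ and $C\ge1$, independent of $f$, such that
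$$
m(x')\le Cm(x)^\theta\qquad\text{for }x,x'\in M_0',\ d(x,x')\le\epsilon.
$$
This is Hadamard's three circles theorem for $fe^{-H}$, with $H$ as in (\ref{H}), applied in concentric coordinate balls about $x$. Using the retraction, join $x\in M_0'$ to $o'$ by a chain of $J\le C_1(1+d(o',x))$ such steps. Iteration gives
$$
\log m(o')\le\frac{\log C}{1-\theta}+\theta^J\log m(x).
$$
By hypothesis $\log m(x)\le C'-e^{c(d(o',x)-C')}$. Since the covering is infinite, we can let $d(o',x)\to\infty$. If $c>c_1:=C_1\log(1/\theta)$, we obtain $m(o')=0$, and so $f\equiv0$.\eop

\medskip
\noindent{\bf Proof of Corollary \ref{leray}.} As $c'<c$, for fixed $x$ we have $|K(x,y)f(y)|\le C_xe^{-2Ad(x,y)}$. By (\ref{growth}), the function $\xi\mapsto\sum_{y\in r^{-1}(\xi)}K(x,y)f(y)$ is continuous on $\overline M$ and holomorphic on $M$. Its value at $z$ is $f(x)$. It remains to apply to it the classical Leray formula [HL].\eop

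\medskip
\noindent{\bf Proof of Theorem \ref{convex}.} Let $S$ be the 1-convex manifold, and fix $z\in\Omega$. We first construct one extension operator at $z$.

We use the following consequence of Hironaka's Chow lemma [Hi] and of desingularization (compare [CM]). {\em There are a proper modification $\pi:\widehat S\to S$, with $\widehat S$ smooth, which is biholomorphic over $S\setminus(E\cup\{z\})$, and an effective divisor $Y$ with support $\pi^{-1}(E\cup\{z\})$, such that $\mathcal O(-Y)$ has a metric of positive curvature near $\pi^{-1}(\overline M)$.} Indeed, by these theorems a manifold dominating $S$ is obtained from the Remmert reduction of $S$ by blowing up the finite image of $E\cup\{z\}$ and then finitely many centres lying over it. For a suitable positive combination $Y$ of the exceptional divisors, $\mathcal O(-Y)$ is relatively ample. A strictly plurisubharmonic weight from the reduction then makes it positive over a given compact set.

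Let $\beta$ be this curvature form. The domain $\widehat M=\pi^{-1}(M)$ has smooth pseudoconvex boundary, so sections 2.2 and 2.3 apply to the induced covering $X$ of its closure. As before we may assume $X$ connected. Pull back $\varphi$ to $X$. Fix $\widehat z\in\pi^{-1}(z)$, and for $y\in r^{-1}(z)$ let $\widehat y\in X$ be the corresponding point over $\widehat z$. Let $\tau=\tau_{a,\infty}$, where the cell $a$ contains $\widehat y$. Let $F$ be the lift of $\mathcal O(-\nu Y)$, with its norm multiplied by $e^{A\tau-\varphi}$. Then $\Theta_F-\nu\beta$ is $C^\infty$-bounded, uniformly in $y$ and $\nu$. So for a large integer $\nu$, independent of $y$, Proposition \ref{kohn} applies with $k=1$ and $\lambda=\nu/2$.

Take a small ball $U\subset\subset M\setminus E$ about $z$, a function $H$ as in (\ref{H}), and $\chi\in C_0^\infty(U)$ equal to $1$ near $z$. Let $g_y=\chi e^{H-H(y)}$ on the sheet over $U$ through $y$ and $g_y=0$ elsewhere, and pull $g_y$ back to $X$. The form $\db g_y$ is supported over a fixed compact set disjoint from $Y$. So it is an $F$-valued form, and $\|\db g_y\|_{2s}\le Ce^{-\varphi(y)}$ by (\ref{H}). Proposition \ref{kohn} gives a continuous section $u_y$ of $F$, of pointwise norm at most $Ce^{-\varphi(y)}$, with $\db u_y=\db g_y$.

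Regard $u_y$ as a function by means of the natural map $\mathcal O(-\nu Y)\to\mathcal O$. This function vanishes over $Y$. Hence $f_y=g_y-u_y$ is holomorphic and
$$
|f_y|\le Ce^{\varphi-\varphi(y)}e^{-Ad(\widehat y,\cdot)}.
$$
Since $\pi$ is a proper modification of a manifold, $f_y$ descends to $M'$, and $f_y={\bf 1}_y$ on $r^{-1}(z)$. By Lemma \ref{schur}, $h\mapsto\sum_yh(y)f_y$ is an extension operator at $z$.

Thus the restriction homomorphism $\Omega\times\cH_{p,\psi}(M')\to E_{p,\psi}|_\Omega$, which is holomorphic by Cauchy's inequalities, has a bounded right inverse on every fibre. We conclude as Brudnyi does. A homomorphism of holomorphic Banach vector bundles on a Stein manifold which is right invertible on every fibre has a holomorphic right inverse; this follows from Bungart's theorem [B], see [Br1, section 3.2]. That right inverse is the required family.\eop

\section{Appendix.}
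We show that Theorem \ref{main} applies to domains in $\Co^2$ for which (\ref{old}) fails for every $N\subset\Co^2$.
\begin{Proposition}
There are a bounded pseudoconvex domain $M\subset\Co^2$ with smooth boundary and a loop of infinite order in $\pi_1(M)$ which is contractible in every Stein neighbourhood of $\overline M$.
\end{Proposition}
{\bf Proof.} Put $\ell=\log|z_2|^2$. We start from the worm domain of Diederich and Forn\ae ss [DF],
$$
W=\{(z_1,z_2)\in\Co\times\Co^*:\ |z_1-e^{i\ell}|^2<1-\eta(\ell)\},
$$
where $\eta\ge0$ is smooth, even and convex, and vanishes exactly on $[-3\pi,3\pi]$. It is a bounded pseudoconvex domain with smooth boundary, see [CS, section 6.4].

Let $Q=\{|z_1-1|<1/10,\ |\ell|<\pi\}$. On $\overline W\cap Q$ we have $|z_1|\le2\cos(\arg z_1-\ell)$, and in particular $|\ell|<\pi/2$. Near this set $W$ has the defining function
$$
\varrho=\log|z_1|-\log\bigl(2\cos(\arg z_1-\ell)\bigr).
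$$
It is bounded below, and it is plurisubharmonic because $-\log\cos$ is convex. Let $\theta\ge0$ be a smooth convex function of $\log|z_1-1|$ which is positive exactly for $|z_1-1|<1/20$. Then $\theta\to+\infty$ as $z_1\to1$. By Sard's theorem choose a regular value $\epsilon>0$ of $-\varrho/\theta$ on $W\cap Q\cap\{0<\theta<\infty\}$.

Remove from $W$ the points of $Q$ where $z_1=1$ or $\varrho+\epsilon\theta\ge0$. The function $\varrho+\epsilon\theta$ is plurisubharmonic, and its differential is nonzero on its zero set. (Where $\theta>0$ this follows from the choice of $\epsilon$, and where $\theta=0$ from $d\theta=0$.) So the remaining open set is pseudoconvex with smooth boundary. Let $M$ be its component containing the connected set $W\setminus\{|z_1-1|\le1/20,\ |\ell|\le\pi\}$.

Consider the circles
$$
\gamma_1=\{|z_1-1|=1/2,\ z_2=1\},\qquad\gamma_2=\{|z_1-1|=1/2,\ z_2=e^\pi\}.
$$
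The second one bounds a disk in $M$. On $M$ we have $z_1\ne1$ for $|\ell|\le\pi/2$, and ${\rm Re}(1-z_1)>0$ for $\pi/2\le|\ell|\le\pi$. Define a map $M\to\Co^*$ to be $1-z_1$ on the first of these sets, the principal power $(1-z_1)^{2-2|\ell|/\pi}$ on the second, and $1$ for $|\ell|\ge\pi$. It is continuous and has winding number $1$ along $\gamma_1$. So $\gamma_1$ has infinite order in $\pi_1(M)$.

Let $\widetilde M\subset\Co^2$ be a Stein neighbourhood of $\overline M$. The annuli
$$
\{t\}\times\{1\le|z_2|\le e^\pi\},\qquad1/2\le|t-1|\le1,
$$
form a connected family with boundaries in $\overline M$, and the annulus with $t=0$ lies in $\overline M$. By the continuity principle all of them lie in $\widetilde M$. Hence $\gamma_1$ is homotopic in $\widetilde M$ to $\gamma_2$, and so it is contractible there.\eop

\end{document}
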